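\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fka}{\mathfrak a}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\ol}{\overline}
\newcommand{\AB}{\ensuremath{\mathrm{AB5}^{*}}}

\title[The structure of linearly compact domains]{Birational extensions and the structure of linearly compact domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A structure theorem is proved for linearly compact integral domains, that is, for the commutative domains which admit a Morita duality. The integral closure of such a domain is either a valuation ring, or the pullback of a maximal valuation ring along the residue map of a complete Noetherian normal local domain. All such pullbacks are linearly compact, so that the integrally closed linearly compact domains are completely classified. The Noetherian ring is found as the largest birational extension with non-zero conductor. The results are obtained under the weaker condition \AB, and are applied to trace ideals and to divisorial domains.
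\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The purpose of this paper is to determine, by means of birational extensions, the structure of integral domains which carry a duality but need not be Noetherian. Let $R$ be a domain with quotient field $\rmQ(R)$ and integral closure $\ol R$. Following Goto, Isobe, and Kumashiro \cite{GIK}, we write $\calX_R$ for the set of non-zero trace ideals of $R$, that is, of the non-zero ideals $I$ with $R:I=I:I$. We write $\calY_R$ for the set of rings $A$ such that $R\subseteq A\subseteq\rmQ(R)$ and $R:A\neq(0)$. They proposed to analyze arbitrary commutative rings through the maps
$$\rho:\calX_R\to\calY_R,\ \ I\mapsto I:I,\qquad \eta:\calY_R\to\calX_R,\ \ A\mapsto R:A,$$
and showed that these are mutually inverse for Gorenstein rings of dimension one. What makes this work is a duality. One is thus led to ask which rings have a duality once chain conditions are dropped.

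A module $M$ is {\em linearly compact} if every finitely solvable system of congruences $x\equiv x_\lambda \bmod N_\lambda$, where the $N_\lambda$ are submodules of $M$, has a solution (\cite{Z}). By theorems of M\"uller \cite{Mu} and \'Anh \cite{Anh}, a commutative ring admits a Morita duality, the general form of Matlis duality, exactly when it is linearly compact. There are two classical families of such rings. One consists of the complete Noetherian local rings, whose structure is due to Cohen \cite{C}. The other consists of the maximal valuation rings, studied by Krull and Kaplansky \cite{K}. The two kinds can be glued by a pullback. Our main result says that, among integrally closed domains, nothing else exists.

\begin{thm}[Theorem \ref{normal}]
An integrally closed domain $R$ is linearly compact if and only if it is of one of the following two types.
\begin{enumerate}[{\rm (1)}]
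\item $R$ is a maximal valuation ring.
\item $R=\varphi^{-1}(V)$, where $(T,\n)$ is a complete Noetherian normal local domain with $\dim T\ge2$, $\varphi:T\to T/\n$ is the residue map, and $V$ is a maximal valuation ring of the field $T/\n$.
\end{enumerate}
In case {\rm (2)}, the pair $(T,V)$ is determined by $R$.
\end{thm}

Here $V=T/\n$ is allowed, and gives the Noetherian rings. We need neither normality nor the full strength of linear compactness. A module $M$ satisfies Grothendieck's condition \AB\ if
$$\bigcap_\lambda\,(N+N_\lambda)=N+\bigcap_\lambda N_\lambda$$
for every submodule $N$ and every downward directed family $\{N_\lambda\}$ of submodules. This holds for linearly compact modules. It also holds whenever the lattice of submodules of $M$ is anti-isomorphic to that of another module. A Noetherian local ring is {\em quasi-complete} if every ideal of its completion is extended from it (cf. \cite{An}).

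\begin{thm}[Theorem \ref{main}]
Let $R$ be a domain such that $\ol R$ is not a valuation ring. The conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is linearly compact $($resp. satisfies \AB$)$.
\item There are a complete $($resp. quasi-complete$)$ Noetherian local domain $(A,\m)$ and an integer $s>0$ such that $\m^s\subseteq R\subseteq A$ and $A/\m$ is a linearly compact $R$-module.
\end{enumerate}
If they hold, $\ol R$ is the pullback of a maximal valuation ring along the residue map of a Noetherian normal local domain.
\end{thm}

The difficulty is to produce a Noetherian ring from a hypothesis which involves no chain condition. We find it at the top of $\calY_R$.

\begin{thm}[Theorem \ref{top}]
Let $R$ be a domain satisfying \AB\ which is not a field. Then either $\calY_R$ has a largest member, and this is a Noetherian normal local domain or a valuation ring of rank one, or $\ol R$ is a valuation ring without prime ideals of height one.
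\end{thm}

Let us describe what was known. Commutative rings with duality were investigated by V\'amos \cite{V1,V2}, and the condition \AB\ by Lemonnier \cite{Le} and by \'Anh, Herbera, and Menini \cite{AHM}. We claim no novelty for the idea of gluing the two classical families, nor for Lemmas \ref{local}, \ref{irr}, \ref{square}, \ref{qc} and Proposition \ref{field}. These belong to that circle of ideas and are proved here for convenience. To our knowledge, the converse, that the gluing exhausts all possibilities, is new. The condition \AB\ also governs the {\em divisorial} domains, those in which $I=R:(R:I)$ for all non-zero ideals $I$, which are a non-Noetherian form of the Gorenstein domains of dimension one. Bazzoni \cite{Ba} proved that a local domain $R$, not a field, is divisorial if and only if $\rmQ(R)/R$ has simple essential socle and $R/aR$ satisfies \AB\ for all $a\ne0$. Heinzer \cite{H} asked whether a divisorial domain has Pr\"ufer integral closure, and Tran \cite{T} has recently given a counterexample. Our theorems describe $R/Q$ for every non-zero prime $Q$ of a divisorial domain $R$.

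In Section 2 we locate a prime ideal $P$ at which $R$ splits into its two parts. Section 3 gives a bound for numbers of generators over local rings of dimension zero. This bound is used in Section 4 to analyze $R_P$. The structure theorems are proved in Section 5. In Section 6 we deduce that injectivity of $\rho$ forces $\ol R$ to be a valuation ring, and that a domain satisfying \AB\ is Noetherian as soon as its principal ideals satisfy the ascending chain condition. We also show that $\ol R$ need not be linearly compact when $R$ is. We do not attempt to list the non-normal subrings of valuation rings which occur.

Throughout, rings are commutative, and local rings are not assumed to be Noetherian. An $R$-submodule $X$ of $\rmQ(R)$ is {\em bounded} if $R:X\ne(0)$; it is then isomorphic to an ideal of $R$. A valuation ring is {\em maximal} if it is linearly compact. Both linear compactness and \AB\ pass to submodules and quotients. An $R$-algebra which has one of these properties as an $R$-module has it as a ring. We also use two standard facts (\cite{Z}).
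\begin{enumerate}[{\rm (L1)}]
\item An extension of linearly compact modules is linearly compact.
\item Let $M_1\supseteq M_2\supseteq\cdots$ be submodules of $M$ with $M=\varprojlim M/M_n$. If each $M/M_n$ is linearly compact, and $N=\bigcap_n(N+M_n)$ for every submodule $N$, then $M$ is linearly compact.
\end{enumerate}

\section{Birational extensions under the condition \AB}

The goal of this section is Theorem \ref{prime}. We first look at the rings in $\calY_R$.

\begin{lem}\label{local}
A domain satisfying \AB\ is local.
\end{lem}

\begin{proof}
Let $\m$ be a maximal ideal of such a domain $R$, and let $a\notin\m$. By \AB\ and Zorn's lemma, there is an ideal $I\subseteq aR$ which is minimal subject to $I+\m=R$. For $b\in I\setminus\m$, minimality gives $I=bR=b^2R$. Hence $b$ is a unit, and so is $a$.
\end{proof}

\begin{cor}\label{uu}
Let $R$ be a domain satisfying \AB.
\begin{enumerate}[{\rm (1)}]
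\item Every $A\in\calY_R$ is a local domain satisfying \AB, and $\ol R$ is local.
\item Let $0\ne u\in\rmQ(R)$. If the $R$-module $R[u]$ satisfies \AB, in particular if it is bounded, then $u\in\ol R$ or $u^{-1}\in\ol R$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) As an $R$-module, $A$ is isomorphic to an ideal, so Lemma \ref{local} applies. The ring $\ol R$ is the directed union of its module-finite $R$-subalgebras, and these belong to $\calY_R$.

(2) If $u$ is a unit of $R[u]$, then $u^{-1}\in\ol R$. Otherwise $1-u$ is a unit of the local ring $R[u]=R[1-u]$, so that $w=(1-u)^{-1}\in\ol R$. Now $u=(w-1)/w$, and one of $w$ and $w-1$ is a unit of $\ol R$.
\end{proof}

A sequence in a module is {\em irredundant} if none of its terms lies in the submodule generated by the others. Over a local ring $(R,\m,k)$, a sequence is irredundant exactly when it gives a basis of $X/\m X$, where $X$ is the submodule it generates. Hence $M$ has no infinite irredundant sequence if and only if $\dim_kX/\m X<\infty$ for all submodules $X$ of $M$.

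\begin{lem}\label{irr}
Over a local ring $(R,\m)$, a module satisfying \AB\ has no infinite irredundant sequence.
\end{lem}

\begin{proof}
Suppose that $e_1,e_2,\ldots$ is such a sequence, and that it generates $X$. In $X/\m X$, let $H$ be the hyperplane spanned by the differences $e_i-e_j$, and let $H_n$ be the span of $\{e_i\}_{i\ge n}$. Then $H+H_n=X/\m X$ for all $n$, while $\bigcap_nH_n=(0)$. This violates \AB.
\end{proof}

The next statement is our substitute for the ascending chain condition.

\begin{prop}\label{corner}
Let $M$ be a module satisfying \AB\ over a local ring $R$. Let $\{B_\lambda\}$ be a downward directed family of submodules with $\bigcap_\lambda B_\lambda=(0)$, and let $\{X_\mu\}$ be an upward directed family of submodules with union $X$. Then $X\cap B_\lambda\subseteq X_\mu$ for some $\lambda$ and $\mu$. In particular, for every submodule $X$, some $X\cap B_\lambda$ lies in a finitely generated submodule of $X$.
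\end{prop}

\begin{proof}
Assume that no such pair exists, and start from any $\lambda_1,\mu_1$. Given $\lambda_n$ and $\mu_n$, take $e_n\in(X\cap B_{\lambda_n})\setminus X_{\mu_n}$. By \AB\ there is $\lambda_{n+1}$ such that $B_{\lambda_{n+1}}\subseteq B_{\lambda_n}$ and $e_n\notin X_{\mu_n}+B_{\lambda_{n+1}}$. Choose $\mu_{n+1}$ with $X_{\mu_n}+Re_n\subseteq X_{\mu_{n+1}}$. Then $e_i\in X_{\mu_n}$ for $i<n$, and $e_i\in B_{\lambda_{n+1}}$ for $i>n$. So $\{e_n\}$ is irredundant, contrary to Lemma \ref{irr}.
\end{proof}

\begin{lem}\label{square}
Let $\kappa$ be a field which is an $R$-algebra. If the $R$-module $\kappa\oplus\kappa$ satisfies \AB, then $\kappa$ is a linearly compact $R$-module.
\end{lem}

\begin{proof}
Let $\{x_\lambda+N_\lambda\}$ be a family of cosets in $\kappa$ with the finite intersection property. We may assume that it is downward directed. The modules $M_\lambda=R(1,x_\lambda)+(0\oplus N_\lambda)$ are then downward directed, and $(1,0)\in(0\oplus\kappa)+M_\lambda$ for all $\lambda$. By \AB, some $(1,x)$ belongs to every $M_\lambda$. This means that $x\in x_\lambda+N_\lambda$ for all $\lambda$.
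\end{proof}

We call a local domain $(R,\m)$ {\em archimedean} if $\bigcap_ny^nR=(0)$ for all $y\in\m$.

\begin{thm}\label{prime}
Let $R$ be a domain satisfying \AB, and set
$$P=\Big\{y\in R\ \Big|\ \bigcap_{n>0}y^nR=(0)\Big\}.$$
\begin{enumerate}[{\rm (1)}]
\item $P$ is a prime ideal of $R$.
\item Suppose that $P=(0)$ and $R$ is not a field. Then $\ol R$ is a valuation ring without prime ideals of height one, and $\calY_R$ has no largest member.
\item Suppose that $P\ne(0)$. Then $R_P\in\calY_R$, and $R_P$ is archimedean. For each $y\in P$ we have $y^nR_P\subseteq R$ for some $n>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\Sigma=R\setminus P$, and for $t\ne0$ set $J_t=\bigcap_nt^nR=R:R[1/t]$. Thus $t\in\Sigma$ if and only if $R[1/t]$ is bounded. It follows that $\Sigma$ contains the units and is closed under products and under taking divisors.

(1) Let $0\ne y\in P$ and $t\in\Sigma$. By Corollary \ref{uu}, one of $y/t$ and $t/y$ lies in $\ol R$. If $t/y\in\ol R$, then $y$ divides a power of $t$, which is impossible. Hence
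\begin{equation}\label{div}
y/t\in\ol R,\quad\text{and therefore}\quad R[1/t]\subseteq R[1/y].
\end{equation}
It remains to see that $P$ is closed under addition. Let $y,y'\in P$, and suppose that $t=y+y'\in\Sigma$. Then $1/t=y/t^2+y'/t^2\in\ol R$, so $t$ is a unit of $R$. This cannot happen, since $R$ is local and $y,y'$ are non-units.

(2) Every non-zero element of $\rmQ(R)$ lies in a bounded ring $R[1/t]$, so $\ol R$ is a valuation ring by Corollary \ref{uu}. A largest member of $\calY_R$ would equal $\rmQ(R)$, which is not bounded. If a non-zero $t\in R$ lay in a height one prime of $\ol R$, then $\ol R[1/t]$, and hence $R[1/t]$, would be a field. This is excluded for the same reason.

(3) Fix $0\ne y\in P$. We first show:
\begin{equation}\label{pow}
\text{if $A\in\calY_R$ and $A\subseteq R[1/y]$, then $y^nA\subseteq R$ for some $n>0$.}
\end{equation}
Since $A$ is bounded, $\bigcap_jy^jA=(0)$. By Proposition \ref{corner}, some $y^jA$ lies in a finitely generated $R$-submodule of $R[1/y]$, and \eqref{pow} follows.

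Suppose that $R_P$ is not bounded. Then $\Sigma$ contains a non-unit, and $\bigcap_{t\in\Sigma}J_t=R:R_P=(0)$. Apply Proposition \ref{corner} to the downward directed family $\{J_t\}_{t\in\Sigma}$ and the upward directed family $\{R\cap ys^{-1}R\}_{s\in\Sigma}$. We obtain $s,t\in\Sigma$ such that
$$J_t\cap yR_P\subseteq ys^{-1}R.$$
Replacing $t$ by a multiple in $\Sigma$, we may assume that $t$ is a non-unit divisible by $s$. By \eqref{div} and \eqref{pow}, $J_t$ contains a power of $y$. Let $y^n$ be the least one; then $n\ge1$, because $J_t\ne R$. For every $\ell\ge0$, the element $y^n/(st^\ell)$ belongs to $J_t\cap yR_P$, and therefore $y^{n-1}/t^\ell\in R$. Thus $y^{n-1}\in J_t$, a contradiction.

So $R_P\in\calY_R$, and boundedness gives $\bigcap_ny^nR_P=(0)$. As $y$ was arbitrary, $R_P$ is archimedean. The last assertion follows from \eqref{div} and \eqref{pow}.
\end{proof}

\section{Modules over local rings of dimension zero}

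In this section $(R,\m,k)$ is a local ring. For an $R$-module $M$ we set
$$\mathrm b(M)=\sup\{\dim_kX/\m X\mid X\text{ is a submodule of }M\}.$$
This is also the supremum of the lengths of the finite irredundant sequences in $M$. It does not increase on passing to a subquotient, and $\mathrm b(M)\le\mathrm b(N)+\mathrm b(M/N)$ for every submodule $N$. We call $M$ {\em wide} if $\mathrm b(M)=\infty$. The ring $k[[X,Y]]$ is wide, although it has no infinite irredundant sequence. We shall show that this does not occur in dimension zero.

\begin{thm}\label{breadth}
Suppose that every element of $\m$ is nilpotent. If an $R$-module $M$ has no infinite irredundant sequence, then $\mathrm b(M)<\infty$.
\end{thm}

The proof rests on a reduction, which is valid in any dimension.

\begin{lem}\label{crit}
Let $M$ be a wide module without infinite irredundant sequences. Then some wide subquotient of $M$ has the following property.
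\begin{itemize}
\item[$(\dagger)$] If $X$ and $Y$ are submodules and $X/(X\cap Y)$ is wide, then $Y\subseteq X$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that $(\dagger)$ fails for every wide subquotient. We construct submodules $M=X_1\supseteq X_2\supseteq\cdots$ and $(0)=Z_1\subseteq Z_2\subseteq\cdots$ such that each $X_n/(X_n\cap Z_n)$ is wide. Given $X_n$ and $Z_n$, there are submodules $X,Y$ between $X_n\cap Z_n$ and $X_n$ such that $X/(X\cap Y)$ is wide and $Y\not\subseteq X$. Take $e_n\in Y\setminus X$, and set $X_{n+1}=X$ and $Z_{n+1}=Z_n+Y$. The modular law gives
$$X_{n+1}\cap Z_{n+1}=X\cap Y\quad\text{and}\quad X_n\cap(X_{n+1}+Z_n)=X.$$
The first equality allows the construction to continue, and the second shows that $e_n\notin X_{n+1}+Z_n$. Since $e_i\in Z_n$ for $i<n$ and $e_i\in X_{n+1}$ for $i>n$, the sequence $\{e_n\}$ is irredundant. This is a contradiction.
\end{proof}

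\begin{proof}[Proof of Theorem $\ref{breadth}$]
Suppose that $M$ is wide. By Lemma \ref{crit} we may assume that $M$ satisfies $(\dagger)$, and then so do its submodules. If $X$ is wide and $y\in\m$, then $X/yX$ and $(0):_Xy$ are wide, because $y$ is nilpotent. We make two observations.

(a) {\em Every wide submodule $X$ contains a wide cyclic submodule.} Suppose not. By $(\dagger)$, a wide submodule of $X$ then contains every cyclic submodule of $X$, and so equals $X$. Applied to $(0):_Xy$ for $y\in\m$, this gives $\m X=(0)$. Hence $\mathrm b(X)=\dim_kX<\infty$, which is absurd.

(b) {\em If $Re$ is wide and $Y$ is a submodule, then $Y\subseteq Re$ or $\m e\subseteq Y$.} If $Re/(Re\cap Y)$ is wide, then $Y\subseteq Re$ by $(\dagger)$. Suppose that it is not wide, and let $y\in\m$. Since $Re/Rye$ is wide, so is the image of $Re\cap Y$ in it. Hence $Y/(Y\cap Rye)$ is wide, and $ye\in Y$ by $(\dagger)$.

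By (a) we may assume that $M$ is cyclic. Since $\m M$ is wide, (a) gives $z\in\m M$ with $Rz$ wide. Likewise there is $z'\in\m z$ with $Rz'$ wide. We have $Rz=yM$ for some $y\in\m$, so $M/Rz$ is wide. Set
$$d=\dim_k\,(Rz':_M\m)/Rz',$$
which is finite by hypothesis.

Let $e_1,\ldots,e_n\in M$ be irredundant modulo $Rz$. As $e_i\notin Rz$, (b) gives $\m z\subseteq Re_i$. Thus $z'\in Re_i$, and each $Re_i$ is wide. For $i\ge2$ we have $e_1\notin Re_i$, so $\m e_i\subseteq Re_1$, again by (b). Write $z'=re_1$ with $r\in R$. Then
$$re_2,\ldots,re_n\in Rz':_M\m.$$
Moreover $(0):_Mr\subseteq Re_1$ by $(\dagger)$, because $Re_1/(Re_1\cap[(0):_Mr])\cong Rz'$ is wide. Consequently, a relation $\sum_{i\ge2}c_ire_i\in Rz'$ implies $\sum_{i\ge2}c_ie_i\in Re_1$, and this forces $c_i\in\m$ for all $i$. So $re_2,\ldots,re_n$ are linearly independent in $(Rz':_M\m)/Rz'$, and $n\le d+1$. This contradicts the fact that $M/Rz$ is wide.
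\end{proof}

\section{The case where $R$ is archimedean}

Throughout this section, $(R,\m,k)$ is an archimedean domain which satisfies \AB\ and is not a field. We shall prove the following dichotomy.

\begin{thm}\label{arch}
Either $R$ is Noetherian, or $\dim R=1$ and $\ol R$ is a valuation ring with $R:\ol R\ne(0)$.
\end{thm}

An ideal is called $\m$-primary if its radical is $\m$. We set $N=\bigcap_n\m^n$.

\begin{lem}\label{almost}
For every ideal $I$ there are a finitely generated ideal $I'\subseteq I$ and an $\m$-primary ideal $\fka$ such that $I\cap\fka\subseteq I'$. In particular $\fka I\subseteq I'$.
\end{lem}

\begin{proof}
Let $a\ne0$, and let $J$ be an ideal maximal subject to $a\notin J$. For $y\in\m$ we have $\bigcap_n(J+y^nR)=J$, so that $y^n\in J$ for some $n$. Hence $J$ is $\m$-primary. The $\m$-primary ideals therefore form a downward directed family with zero intersection, and Proposition \ref{corner} applies.
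\end{proof}

\begin{lem}\label{idem}
The ring $R/N$ is Noetherian. If $N\ne(0)$, then $N=N^2$, and $N$ contains a finitely generated $\m$-primary ideal.
\end{lem}

\begin{proof}
By Lemma \ref{irr}, the graded ring $G=\bigoplus_n\m^n/\m^{n+1}$ is a finitely generated $k$-algebra. If two ideals $N\subseteq I\subseteq J$ have the same ideal of initial forms in $G$, then $J\subseteq\bigcap_n(I+\m^n)=I$ by \AB. Hence $R/N$ is Noetherian.

By Lemma \ref{almost}, choose a finitely generated $N'\subseteq N$ and an $\m$-primary ideal $\fka$ with $N\cap\fka\subseteq N'$. The module $N/(N'+N^2)$ is killed by $\fka+N$, and thus by a power of $\m$. It is therefore finitely generated, by Lemma \ref{irr}. So $N/N^2$ is finitely generated, and $R/N^2$ is Noetherian. Krull's intersection theorem now gives $N=N^2$.

Let $Q\ne\m$ be a prime ideal containing $N$. Then $NR_Q=N'R_Q$ is a finitely generated idempotent proper ideal of $R_Q$, whence $N=(0)$. So if $N\ne(0)$, then $N$ is $\m$-primary, and so is $N'$.
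\end{proof}

The decisive step is the following. We use the theorem of Eakin and Sathaye \cite{ES} in this form: if $I$ is a finitely generated ideal in a local ring with infinite residue field and $I^b$ is generated by $b$ elements, then $I^b=wI^{b-1}$ for some $w\in I$. By Nakayama's lemma this is a statement about the fiber cone of $I$, so the ring need not be Noetherian.

\begin{prop}\label{princ}
Suppose that $N\ne(0)$. Every finitely generated ideal $C\subseteq N$ is contained in $zR$ for some $z\in N$.
\end{prop}

\begin{proof}
By Lemma \ref{idem} we may assume that $C$ is $\m$-primary. Then $b=\mathrm b(R/C)$ is finite, by Lemma \ref{irr} and Theorem \ref{breadth}. Since $N=N^{b+1}$, there is a finitely generated ideal $I\subseteq N$ with $C\subseteq I^{b+1}$. Hence $I^b/\m I^b$ is a subquotient of $R/C$, and $I^b$ is generated by $b$ elements.

Let $B=I^b:I^b\in\calY_R$, and let $R'=R[X]_{\m R[X]}$. The ring $R'$ is faithfully flat over $R$ and has infinite residue field. So $I^{b+1}R'=wI^bR'$ for some $w\in IR'$. It follows that
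$$w^{-1}IR'\subseteq I^bR':I^bR'=BR',$$
and therefore $IBR'=wBR'$. By faithful flatness, $IB$ is an invertible ideal of $B$. But $B$ is local by Corollary \ref{uu}, so $IB=zB$ for some $z\in I$. We conclude that $C\subseteq I^{b+1}=IB\cdot I^b=zI^b\subseteq zR$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{arch}$]
Suppose that $R$ is not Noetherian, so that $N\ne(0)$. Let $V$ be any valuation ring of $\rmQ(R)$ dominating $R$, with valuation $v$. For $\gamma\ge0$ in the value group, set $B_\gamma=\{a\in R\mid v(a)\ge\gamma\}$. These non-zero ideals form a chain with zero intersection. Since $R/N$ is Artinian, \AB\ shows that $B_\gamma\subseteq N$ for large $\gamma$. By Propositions \ref{corner} and \ref{princ} and Lemma \ref{idem}, there are $\gamma$ and $z\in N$ such that $B_\gamma\subseteq zR$ and $zR$ is $\m$-primary. We claim that
\begin{equation}\label{ball}
f\in R[1/z]\ \text{ and }\ v(f)\ge\gamma\quad\Longrightarrow\quad f\in R.
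\end{equation}
Indeed, if $z^nf\in R$ with $n>0$, then $z^nf\in B_\gamma\subseteq zR$, so that $z^{n-1}f\in R$.

Suppose that $R$ has a prime ideal $Q$ other than $(0)$ and $\m$. We may choose $V$ so that some prime of $V$ lies over $Q$ (\cite[Corollary 19.7]{Gi}). Take non-zero elements $y\in Q$ and $a\in B_\gamma$. Since $z\notin Q$, we have $v(y)\ge nv(z)$ for all $n$. By \eqref{ball}, $ay\in\bigcap_nz^nR=(0)$, which is impossible. Hence $\dim R=1$.

Now $R[1/z]=\rmQ(R)$, and \eqref{ball} shows that $V$ is bounded. Let $u\in V\setminus\ol R$. By Corollary \ref{uu}, $u^{-1}$ is a non-unit of the local ring $\ol R$. Since $V$ dominates $\ol R$, we get $v(u)<0$, a contradiction. Therefore $\ol R=V$.
\end{proof}

\section{Structure of linearly compact domains}

We now put the pieces together. For a domain $R$ satisfying \AB, the letter $P$ denotes the prime ideal of Theorem \ref{prime}.

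\begin{lem}\label{qc}
A Noetherian local domain $(A,\m)$ satisfying \AB\ is quasi-complete, and $\ol A$ is a finitely generated $A$-module.
\end{lem}

\begin{proof}
Let $\fka$ be an ideal of the completion $\widehat A$, and set $I_n=(\fka+\m^n\widehat A)\cap A$. Then $\bigcap_nI_n=\fka\cap A$, and $I_n+\m^j=I_j$ for $n\ge j$. By \AB, $I_j=(\fka\cap A)+\m^j$ for all $j$. Hence $\fka=(\fka\cap A)\widehat A$. In particular, every non-zero ideal of $\widehat A$ contains a non-zero element of $A$, so $\widehat A$ is a domain. The finiteness of $\ol A$ follows from \cite[(32.2)]{Na}.
\end{proof}

\begin{thm}\label{top}
Let $R$ be a domain satisfying \AB\ which is not a field. Then exactly one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $P=(0)$, $\calY_R$ has no largest member, and $\ol R$ is a valuation ring without prime ideals of height one.
\item $P\ne(0)$, and $T=\ol{R_P}$ is the largest member of $\calY_R$. It is either a valuation ring of rank one or a quasi-complete Noetherian normal local domain. Its maximal ideal $\n$ is contained in $\ol R$, and $\ol R/\n$ is a valuation ring of the field $T/\n$.
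\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{prime} (2), we may assume that $P\ne(0)$. Then $R_P\in\calY_R$ is archimedean and satisfies \AB. By Theorem \ref{arch} and Lemma \ref{qc}, $T$ is bounded over $R_P$, and it is a valuation ring of rank one or a Noetherian normal domain. Hence $T\in\calY_R$. So $T$ is local and satisfies \AB, and it is quasi-complete if it is Noetherian. In both cases $T$ is completely integrally closed. The elements of any member of $\calY_R$ are almost integral over $R$, and hence lie in $T$.

For $0\ne u\in T$, Corollary \ref{uu} shows that $u\in\ol R$ or $u^{-1}\in\ol R$. If $u\in\n$, the second alternative is excluded, because $\ol R\subseteq T$. Therefore $\n\subseteq\ol R$, and $\ol R/\n$ is a valuation ring of $T/\n$.
\end{proof}

For the converse direction we need two propositions.

\begin{prop}\label{field}
Let $R$ be a linearly compact domain. Then $\rmQ(R)$ is a linearly compact $R$-module if and only if $\ol R$ is a valuation ring with $R:\ol R\ne(0)$.
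\end{prop}

\begin{proof}
We may assume that $R$ is not a field. Suppose that $\rmQ(R)$ is linearly compact. Then $\ol R$ is a valuation ring by Corollary \ref{uu}. Proposition \ref{corner}, applied to the family $\{a\ol R\}_{0\ne a\in R}$, shows that some $a\ol R$ lies in a finitely generated $R$-submodule of $\ol R$. So $\ol R$ is bounded.

Conversely, let $J=R:\ol R\ne(0)$, and let $X$ be a proper $R$-submodule of $\rmQ(R)$. Since $J\cdot X\ol R\subseteq X$, we have $X\ol R\ne\rmQ(R)$. As $\ol R$ is a valuation ring, $X\ol R$ is a fractional ideal of $\ol R$. Hence $X$ is bounded, and so linearly compact. Any system of congruences in $\rmQ(R)$ with at least one proper modulus thus reduces to a system in a linearly compact module.
\end{proof}

\begin{prop}\label{glue}
Let $(A,\m)$ be a quasi-complete Noetherian local ring, and let $R$ be a subring containing $\m^s$ for some $s>0$. Suppose that $A/\m$ is a linearly compact $R$-module. Then the $R$-module $A$ satisfies \AB, and it is linearly compact if $A$ is complete.
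\end{prop}

\begin{proof}
For an $R$-submodule $X$ of $A$, the ideal $I=XA$ satisfies $\m^sI\subseteq X\subseteq I$. By Krull's intersection theorem, $\bigcap_j(X+\m^j)\subseteq I$. By the Artin--Rees lemma, $I\cap\m^j\subseteq\m^sI$ for large $j$. Therefore $\bigcap_j(X+\m^j)=X$. Each $A/\m^j$ is linearly compact over $R$ by (L1). If $A$ is complete, (L2) shows that $A$ is linearly compact over $R$.

In general, set $R'=R+\m^s\widehat A$. By the complete case, the $R'$-module $\widehat A$ satisfies \AB. So it suffices to show that $X\mapsto XR'$ and $L\mapsto L\cap A$ are inverse bijections between the $R$-submodules of $A$ and the $R'$-submodules of $\widehat A$. With $I=XA$ we have $XR'=X+\m^sI\widehat A$, whence $XR'\cap A=X$. Given $L$, write $L\widehat A=I\widehat A$ with an ideal $I$ of $A$. Then
$$\m^sI\widehat A\subseteq L\subseteq I\widehat A=I+\m^sI\widehat A,$$
so that $L=X+\m^sI\widehat A$ for $X=L\cap A$. Nakayama's lemma gives $X\widehat A=I\widehat A$, and hence $L=XR'$.
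\end{proof}

\begin{thm}\label{main}
Let $R$ be a domain such that $\ol R$ is not a valuation ring. The conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is linearly compact $($resp. satisfies \AB$)$.
\item There are a complete $($resp. quasi-complete$)$ Noetherian local domain $(A,\m)$ and an integer $s>0$ such that $\m^s\subseteq R\subseteq A$ and $A/\m$ is a linearly compact $R$-module.
\end{enumerate}
If they hold, one can take $A=R_P$. Moreover, $T=\ol A$ is a complete $($resp. quasi-complete$)$ Noetherian normal local domain with $\dim T\ge2$, and $\ol R$ is the inverse image in $T$ of a maximal valuation ring of the residue field of $T$.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) This follows from Proposition \ref{glue}.

(1) $\Rightarrow$ (2) We are in case (2) of Theorem \ref{top}. If $T$ were a valuation ring, then so would be $\ol R$, since $\ol R/\n$ is a valuation ring of $T/\n$. Hence $\dim T\ge2$, and $A=R_P$ is Noetherian by Theorem \ref{arch}. The rings $A$ and $T$ are quasi-complete by Lemma \ref{qc}. If $R$ is linearly compact, then so are the bounded rings $A$ and $T$, and hence they are complete.

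The maximal ideal $\m$ of $A$ is generated by finitely many elements of $P$. By Theorem \ref{prime} (3), $\m^s\subseteq R$ for some $s>0$. The $R$-module $\m/\m^2$ satisfies \AB\ and has dimension at least two over $A/\m$. So $A/\m$ is linearly compact over $R$ by Lemma \ref{square}. This proves (2).

Finally, $T/\n$ is finite over $A/\m$, and hence linearly compact over $R$. Its subring $\ol R/\n$ is therefore a maximal valuation ring.
\end{proof}

\begin{thm}\label{normal}
An integrally closed domain $R$ is linearly compact $($resp. satisfies \AB$)$ if and only if it is of one of the following two types.
\begin{enumerate}[{\rm (1)}]
\item $R$ is a maximal valuation ring $($resp. a valuation ring$)$.
\item $R=\varphi^{-1}(V)$, where $(T,\n)$ is a complete $($resp. quasi-complete$)$ Noetherian normal local domain with $\dim T\ge2$, $\varphi:T\to T/\n$ is the residue map, and $V$ is a maximal valuation ring of the field $T/\n$.
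\end{enumerate}
Every pair $(T,V)$ as in {\rm (2)} yields an integrally closed domain $R$, from which the pair can be recovered.
\end{thm}

\begin{proof}
Necessity is contained in Theorem \ref{main}. A valuation ring satisfies \AB, because its ideals form a chain. Let $(T,V)$ be as in (2), and set $R=\varphi^{-1}(V)$. Then $R$ is integrally closed, since $T$ and $V$ are. By Proposition \ref{field}, $T/\n$ is linearly compact over $V$, so Proposition \ref{glue} applies. The ring $T$ is bounded and completely integrally closed. Hence it is the largest member of $\calY_R$, and $V=R/\n$.
\end{proof}

Note that the valuation ring $V$ in (2) is maximal even when only \AB\ is assumed. If $R$ contains a field and $T$ is complete, a coefficient field of $T$ identifies $R$ with $V+\n$.

\section{Trace ideals and the Gorenstein property}

For Noetherian rings of dimension at least two, \cite[Example 2.10]{GIK} shows how badly $\rho$ can behave. Under \AB, a Noetherian ring of this kind is present whenever $\ol R$ is not a valuation ring, whatever the Krull dimension of $R$ may be.

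\begin{thm}\label{rho}
Let $R$ be a domain satisfying \AB. If $\ol R$ is not a valuation ring, then $\rho:\calX_R\to\calY_R$ has an infinite fiber. Consequently, $\ol R$ is a valuation ring whenever $\rho$ is injective, and in particular whenever $R$ is divisorial.
\end{thm}

\begin{proof}
Let $(T,\n)$ be as in Theorem \ref{main}. Set $J=R:T$ and $I_j=\n^jJ$ for $j\ge0$. These are pairwise distinct non-zero ideals of $T$ contained in $R$. If $q\in R:I_j$, then $qI_j$ is a $T$-submodule of $R$, so that $qI_j\subseteq J$. Hence $q\n^j\subseteq J:J=T$. Since $T$ is normal and $\dim T\ge2$, we get $q\in T$. Therefore $R:I_j=I_j:I_j=T$, that is, $I_j\in\calX_R$ and $\rho(I_j)=T$ for all $j$. If $R$ is divisorial, then $\eta(\rho(I))=R:(R:I)=I$ for all $I\in\calX_R$, so $\rho$ is injective.
\end{proof}

We next record two criteria for the Noetherian property.

\begin{cor}
Let $R$ be a domain satisfying \AB. Then $R$ is Noetherian in each of the following cases.
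\begin{enumerate}[{\rm (1)}]
\item $R$ is archimedean and $\dim R\ne1$.
\item The principal ideals of $R$ satisfy the ascending chain condition.
\end{enumerate}
\end{cor}

\begin{proof}
Case (1) follows from Theorem \ref{arch}. In case (2), $R$ is archimedean. If it is not Noetherian, then $N\ne(0)$ in the notation of Section 4. By Proposition \ref{princ}, a principal ideal which is maximal among those contained in $N$ equals $N$. This contradicts $N=N^2$.
\end{proof}

The structure theorem also applies to rings which are Gorenstein in a non-Noetherian sense. The rings in case (ii) below include the self-injective cogenerator rings. All their ideals are trace ideals, a property whose non-Noetherian theory is asked for in \cite[Section 4]{GIK}.

\begin{cor}
Let $Q$ be a prime ideal of a ring $R$. Assume that
\begin{enumerate}[{\rm (i)}]
\item $R$ is a divisorial domain and $Q\ne(0)$, or
\item every ideal of $R$ is an annihilator.
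\end{enumerate}
Then the integral closure of $R/Q$ is one of the rings satisfying \AB\ listed in Theorem $\ref{normal}$. If $Q$ is contained in two incomparable prime ideals, then both lie in a prime ideal $P$ such that $(R/Q)_P$ is Noetherian.
\end{cor}

\begin{proof}
In case (i), the map $I\mapsto R:I$ is an anti-isomorphism from the lattice of ideals containing $Q$ onto the lattice of submodules of $(R:Q)/R$. In case (ii), the map $I\mapsto(0):_RI$ does the same with the module $(0):_RQ$. Hence $D=R/Q$ satisfies \AB, and Theorem \ref{main} gives the first assertion.

If $D$ has two incomparable primes, then $\ol D$ is not a valuation ring. Let $P$ be the prime of $D$ defined in Theorem \ref{prime}, so that $D_P$ is Noetherian. By \eqref{div}, every prime of $D$ is comparable with $P$. The primes containing $P$ form a chain, because the valuation ring $\ol D/\n$ is integral over $D/P$. So two incomparable primes must both lie in $P$.
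\end{proof}

By Theorem \ref{top}, a linearly compact domain $R$ has $R:\ol R\ne(0)$, and hence linearly compact integral closure, unless $\ol R$ is a valuation ring without primes of height one. In particular this holds if $\dim R<\infty$. Our last example shows that the exception cannot be removed.

\begin{ex}
Let $K_0=R_0$ be a field. For $n\ge1$ set
$$K_n=K_{n-1}((x_n)),\qquad R_n=R_{n-1}+x_n^2K_{n-1}[[x_n]].$$
Let $R=\varprojlim R_n$, taken along the maps $R_n\to R_{n-1}$ given by $x_n\mapsto0$. Then $R$ is a linearly compact domain, but $\ol R$ is not a linearly compact ring. In particular $R:\ol R=(0)$.
\end{ex}

\begin{proof}
By induction, $\ol{R_n}=\ol{R_{n-1}}+x_nK_{n-1}[[x_n]]$ is a valuation ring of $K_n$ with $x_n^2\ol{R_n}\subseteq R_n$. Propositions \ref{glue} and \ref{field} then show, again by induction, that $R_n$ and $K_n$ are linearly compact $R_n$-modules.

Let $P_n$ be the kernel of $R\to R_n$. An element $c\in R\setminus P_n$ acts bijectively on $x_m^2K_{m-1}[[x_m]]$ for every $m>n$, and hence on $P_n$. So every non-zero ideal of the domain $R$ contains some $P_n$, and $R$ is linearly compact by (L2).

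The inclusions $R_n\subseteq R_{n+1}$ make each $R_n$ a subring of $R$. The elements $x_n$, and $x_m/x_n$ for $m>n$, belong to $\ol R$, because their squares lie in $R$. Therefore the system
$$f\equiv x_1+\cdots+x_m\ \bmod x_{m+1}\ol R\qquad(m\ge1)$$
is finitely solvable in $\ol R$. Suppose that $f=a/c$ is a solution, with $a,c\in R$ and $c\ne0$. Choose $m$ with $c\notin P_{m-1}$, and reduce modulo a prime of $\ol R$ lying over $P_m$. This prime contains $x_{m+1}$, so we obtain
$$\bar a=\bar c\,(x_1+\cdots+x_m)\quad\text{in }K_m,$$
where $\bar a,\bar c\in R_m$. The coefficient of $x_m$ on the left is zero. On the right it is the image of $c$ in $R_{m-1}$, which is not zero. Hence the system has no solution.
\end{proof}

\end{document}
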